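\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\usc}{u^{\mathrm{sc}}}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}

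\title[Inverse scattering with a single moving receiver]{Detection of moving scatterers using a single moving receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider inverse scattering problems for the three-dimensional wave equation in which the data are one scalar signal, recorded for a finite time by one point receiver. The receiver follows a known subsonic $C^2$ trajectory whose acceleration has an arbitrarily small Brownian component. We prove that, almost surely, the echo of such a sensor determines every finite system of moving point-like scatterers, with all multiple scattering included. The number of scatterers, their trajectories and their scattering parameters are all determined, and the trajectories are H\"older stable with an exponent independent of their number. We also prove that the trace on such a trajectory determines every Gevrey solution of the wave equation throughout the causal diamond, with a quantitative estimate. As a consequence, one emitter and one receiver determine a stationary sound-soft obstacle of arbitrary shape, as well as the shape and motion of a penetrable convex polyhedron.
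\end{abstract}

\maketitle

\section{Introduction}

Radar and sonar systems locate targets from their echoes, and as a rule both the targets and the platform are in motion. The classical uniqueness theory \cite{ColtonKress} deals with stationary scatterers and data on a surface. For moving targets, two basic questions are how many point receivers are needed and whether the motion of a receiver can replace the missing aperture.

Most known results concern one moving point source. Nakaguchi, Inui, and Ohnaka \cite{NIO} reconstructed it from the field and its derivatives at one point. Hu, Kian, and Zhao \cite{HKZ} proved uniqueness with four receivers, and Al Jebawy, El Badia, and Triki \cite{AET} proved Lipschitz stability with six. Recently, Qiu, Xu, and Zhao \cite{QXZ} obtained Lipschitz stability with four receivers in an inhomogeneous medium. Several moving sources are treated in \cite{Ohe,QXZ} using data on an entire boundary.

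For scatterers the problem is nonlinear. Li, Hu, and Liu \cite{LHL} derived a model for one moving point-like scatterer and reconstructed its trajectory and scattering parameter from four moving receivers, up to a possible twofold ambiguity in the initial position. They left open stability, multiple scatterers, and extended obstacles. For $N$ stationary point scatterers, Ji and Liu \cite{JL} proved uniqueness with $2N+1$ observation directions when multiple scattering is neglected. Mantile and Posilicano \cite{MP} included multiple scattering and used a sufficiently large number of sensors. Generic stationary configurations can be recovered from unlabeled path lengths \cite{GGTZ}. For extended obstacles, we refer to \cite{Isakov} for the stationary case with data on a surface, to \cite{Sun} for a moving emitter, and to \cite{Stefanov,ER} for moving obstacles probed by infinitely many waves.

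Moving sensors and random excitations have also been studied in their own right. Khapalov \cite{Khapalov} analyzed the observation of waves along specially constructed curves, which are not required to be subsonic. Fink and Garnier \cite{FG} studied correlation-based imaging with moving sensors. Helin, Lassas, and Oksanen \cite{HLO} showed that one realization of a white noise boundary source can replace infinitely many experiments.

In this paper, we show that one subsonic receiver is enough. This is not what a count of unknowns suggests, since $N$ moving scatterers are described by $4N$ functions of time. The count fails when the sensor moves slightly less smoothly than the targets. We add an arbitrarily small multiple of a Brownian motion to the acceleration of any nominal path, which may be a fixed point, and we prove the following for almost every resulting trajectory.
\begin{enumerate}
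\item One sensor, acting as emitter and receiver, determines any number of interacting moving point-like scatterers in the largest region allowed by causality. An error $\varepsilon$ in the signal changes the trajectories by at most $C\varepsilon^{1/16}$ (Theorem~\ref{thm:points}).
\item The signal of one receiver determines any Gevrey solution of the wave equation in the whole causal diamond of its trajectory. The modulus of continuity is $\exp(-|\log\varepsilon|^\kappa)$ (Theorem~\ref{thm:field}).
\item One emitter and one receiver determine a stationary sound-soft obstacle of arbitrary shape in finite time (Theorem~\ref{thm:obstacle}). They also determine a moving penetrable convex polyhedron of unknown shape, motion, and contrast (Theorem~\ref{thm:polyhedron}).
\end{enumerate}
The exceptional set of trajectories does not depend on the unknowns. Thus the scatterers need not be generic, and no initial positions are required.

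The first result rests on the observation that each echo carries a time-changed copy of the Brownian path and that different copies cannot cancel. This is the principle of noise radar. In the case of a single copy it is the true roughness of Brownian motion studied by Friz and Shekhar \cite{FS} and Hairer and Pillai \cite{HP}. We need a version that is uniform over all time changes. The second result requires unique continuation from a timelike curve. This is known for analytic curves and for time segments by the work of Boman \cite{Boman}, Lebeau \cite{Lebeau}, and Vessella \cite{Vessella}, whereas our curves are only $C^2$. We use the Gaussian transform of Robbiano \cite{Robbiano} and Tataru \cite{Tataru} and iterate low-frequency estimates as in Laurent and L\'eautaud \cite{LL}. Here the iteration runs over scales, with a new Lorentz frame at every step.

Section~\ref{sec:formulation} states the assumptions and the inverse problem. Section~\ref{sec:points} treats point-like scatterers, Section~\ref{sec:field} the recovery of the wave field, and Section~\ref{sec:extended} extended scatterers. Section~\ref{sec:conclusion} discusses the scope of the results.

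\section{Problem formulation}\label{sec:formulation}

We normalize the wave speed to one and write $\Box=\partial_t^2-\Delta$. An emitter of strength $\varphi(t)$ moves along $\bz(t)$, and a receiver moving along $\bp(t)$ records the scattered field for $0\le t\le T$. The graph $\{(\by(t),t)\}$ of a trajectory is called its world line. The following assumptions are in force throughout.
\begin{enumerate}
\item The strength $\varphi\in C^2(\R)$ vanishes for $t\le0$ and is positive for $t>0$.
\item\label{ass:speed} (Subsonic condition) All trajectories are defined on $(-\infty,T]$ and have speed at most $c_0$, where $0<c_0<1$.
\item\label{ass:sep} (Separation condition) The scatterers stay in $\Omega=\{|\bx|<R\}$, while the emitter and the receiver stay in $\{R_1\le|\bx|\le R_2\}$, where $R<R_1<R_2$.
\end{enumerate}

\subsection{Shaken trajectories}
Let $\bB$ be a standard Brownian motion in $\R^3$, extended by zero to $t<0$. For $t\in\R$ and $r\ge0$, put
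\begin{equation}\label{eq:W}
\bW_t(r)=\int_0^r(r-v)\bigl(\bB(t+v)-\bB(t)\bigr)\,dv
=\frac12\int_t^{t+r}(t+r-v)^2\,d\bB(v),
\end{equation}
and let $\bW=\bW_0$, extended by zero to negative times. Thus $\bW''=\bB$. We call a trajectory \emph{shaken} if it has the form
\[
\bp(t)=\bp_0(t)+\sigma\bW(t),
\]
where $\bp_0\in C^3$ is deterministic and $\sigma>0$. If $\bp_0$ satisfies Assumptions~\ref{ass:speed} and~\ref{ass:sep} with strict inequalities, then $\bp$ satisfies them with probability tending to one as $\sigma\to0$. A statement holds \emph{almost surely} if it holds for all realizations satisfying these assumptions, apart from a null set that does not depend on the scatterers or on the wave field. Constants may depend on the realization.

\subsection{Scattered field and recorded signal}
For an event $(\bx,t)$ off the world line of $\by$, let $\tau=\tau_{\by}(\bx,t)$ be the unique solution of $t-\tau=|\bx-\by(\tau)|$, and set
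\[
G_{\by}(\bx,t)=\frac{1}{4\pi\bigl[t-\tau-\by'(\tau)\cdot(\bx-\by(\tau))\bigr]}>0.
\]
The causal solution of $\Box u=q(t)\delta(\bx-\by(t))$ is $q(\tau_{\by})G_{\by}$. In particular, the incident field is $\uin=\varphi(\tau_{\bz})G_{\bz}$.

A system of point-like scatterers with trajectories $\by_j$ and real scattering parameters $\alpha_j$, $1\le j\le N$, produces the field
\[
\usc=\sum_{j=1}^Nu_j,\qquad u_j=q_j(\tau_{\by_j})G_{\by_j}.
\]
Here $q_j=0$ for $t\le0$ and, with $\gamma_j=(1-|\by_j'|^2)^{-1/2}$,
\begin{equation}\label{eq:response}
\frac{\gamma_j^2}{4\pi}q_j'+\Bigl(\alpha_j+\frac{\gamma_j^4\,\by_j'\cdot\by_j''}{4\pi}\Bigr)q_j
=\uin(\by_j(t),t)+\sum_{k\ne j}u_k(\by_j(t),t).
\end{equation}
For $N=1$ this is the response law derived in \cite{LHL}. The last sum is Foldy's rule \cite{Foldy} for multiple scattering. For an integer $M\ge1$, we denote by $\mathcal A_M$ the class of systems with
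\[
0\le N\le M,\qquad \|\by_j\|_{C^5}+\|\alpha_j\|_{C^3}\le M,\qquad
|\by_j(t)-\by_k(t)|\ge 1/M\quad(j\ne k).
\]
The delays in \eqref{eq:response} are at least $1/(2M)$. Solving on successive intervals of this length gives a unique solution. It also shows that $q_j(t)=0$ unless $|\by_j(t)-\bz(0)|<t$. Consequently the signal
\[
U(t)=\usc(\bp(t),t),\qquad 0\le t\le T,
\]
depends only on the part of the system that lies in the causal diamond
\[
\mathcal D=\{(\bx,t):\ |\bx-\bz(0)|<t,\ \ |\bx-\bp(T)|<T-t\}.
\]
The signal $U$ is defined in the same way for the extended scatterers of Section~\ref{sec:extended}.

\smallskip
\noindent\textbf{Inverse problem.} Knowing $\varphi$, $\bz$, and $\bp$, determine the scatterers from the single function $U$ on $[0,T]$.

\section{Recovery of moving point-like scatterers}\label{sec:points}

In this section the emitter and the receiver are one sensor, and $\bz=\bp$ is shaken. We fix $\eta=1/200$ and call $\ell$ dyadic if $\ell=2^{-k}$ for some $k\in\mathbb N$. We say that a function $f$ has an \emph{$(n,\Lambda)$-expansion} on an interval if
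\begin{equation}\label{eq:expansion}
f''(t)=\sum_{i=0}^n\ba_i(t)\cdot\bB(h_i(t))+g(t),
\end{equation}
where $h_i'\ge1/\Lambda$, and the $C^2$ norms of $f,h_i$ and the $W^{1,\infty}$ norms of $\ba_i,g$ are at most $\Lambda$. These functions may depend on $\bB$ in any way. The first lemma says that a term of \eqref{eq:expansion} with an isolated time argument cannot be cancelled by the others.

\begin{lemma}\label{lem:rough}
There are integers $m_n$, $n\ge0$, such that the following holds almost surely. For all $n,\Lambda,Q$ there is $\ell_0>0$ such that, if $\ell\le\ell_0$ is dyadic, $f$ has an $(n,\Lambda)$-expansion on $[t,t+\ell]$, and
\[
h_0(t)\ge0,\qquad |\ba_0(t)|\ge\ell^{1/2-3\eta},\qquad
|h_i(t)-h_0(t)|\ge\Lambda\ell\quad(1\le i\le n),
\]
then the inequality
\begin{equation}\label{eq:rough}
|f(t+k\ell/Q)|\ge\frac{|\ba_0(t)|}{2\Lambda^2}\,\ell^{5/2+\eta}
\end{equation}
fails for fewer than $m_n$ of the indices $k\in\{1,\dots,Q\}$.
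\end{lemma}

\begin{proof}
It suffices to treat fixed integers $n,\Lambda,Q$. Since $\bB$ is locally H\"older continuous of order $(1-\eta)/2$, Taylor's formula gives, for $0\le r\le\ell$,
\begin{equation}\label{eq:frozen}
f(t+r)=F(r)+O(\ell^{3-\eta}),\qquad
F(r)=P(r)+\sum_{i=0}^n\bA_i\cdot\bW_{s_i}(b_ir).
\end{equation}
Here $P$ is the quadratic Taylor polynomial of $f$ at $t$, and $s_i=h_i(t)$, $b_i=h_i'(t)$, $\bA_i=\ba_i(t)/b_i^2$. The $d=5n+8$ parameters of $F$ lie in the deterministic set $\Theta_\ell\subset\R^d$ on which the coefficients of $P$ and the numbers $|s_i|$, $b_i$, $1/b_i$ are bounded by $\Lambda$, and
\[
b_i>0,\quad |\bA_i|\le\Lambda^3,\quad |\bA_0|\ge\ell,\quad s_0\ge0,\quad |s_i-s_0|\ge\Lambda\ell\quad(i\ge1).
\]

Fix a point of $\Theta_\ell$. Let $\mathcal F_k$ be generated by the increments of $\bB$ over intervals disjoint from $(s_0+b_0k\ell/Q,\,s_0+b_0\ell)$. The intervals $(s_i,s_i+b_i\ell)$ with $i\ge1$ do not meet $(s_0,s_0+b_0\ell)$. By \eqref{eq:W}, $F(k\ell/Q)$ is therefore $\mathcal F_k$-measurable, and given $\mathcal F_{k-1}$ it is Gaussian with variance $|\bA_0|^2(b_0\ell/Q)^5/20$. Hence
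\[
\mathbb P\bigl(|F(k\ell/Q)|\le2|\bA_0|\ell^{5/2+\eta}\bigm|\mathcal F_{k-1}\bigr)\le C\ell^\eta .
\]
The probability that this inequality for $F$ holds at $m$ or more indices is at most $\binom Qm(C\ell^\eta)^m$.

Choose an $\ell^{10}$-net in $\Theta_\ell$ with at most $C\ell^{-10d}$ points, and put $m_n=(10d+1)/\eta$. By the union bound and the Borel--Cantelli lemma, almost surely, for all small dyadic $\ell$, every point of the net has fewer than $m_n$ such indices. Moving the parameters by $\ell^{10}$ changes $F$ by $O(\ell^4)$, which is negligible compared with $|\bA_0|\ell^{5/2+\eta}\ge\ell^{7/2+\eta}$. Thus, at every point of $\Theta_\ell$, we have $|F(k\ell/Q)|\ge|\bA_0|\ell^{5/2+\eta}$ with fewer than $m_n$ exceptions. For the parameters of $f$,
\[
|\bA_0|\ell^{5/2+\eta}\ge\Lambda^{-2}|\ba_0(t)|\ell^{5/2+\eta}\ge\Lambda^{-2}\ell^{3-2\eta},
\]
which dominates the remainder in \eqref{eq:frozen}. This proves \eqref{eq:rough}.
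\end{proof}

Taking $Q=m_n$ and letting $\ell\to0$, we obtain in particular
\begin{equation}\label{eq:vanish}
f=0\text{ near }t,\quad h_0(t)\ge0,\quad h_i(t)\ne h_0(t)\ (i\ge1)
\quad\Longrightarrow\quad\ba_0(t)=0.
\end{equation}

For a scatterer trajectory $\by$, define
\[
\theta(t)=\tau_{\by}(\bz(t),t),\qquad Y(t)=(\by(\theta(t)),\theta(t)),\qquad h(t)=\tau_{\bz}(Y(t)).
\]
The direct echo received at time $t$ was emitted at time $h(t)$ and scattered at the event $Y(t)$. For a sensor at rest, different trajectories can have the same function $h$. The next lemma excludes this for a shaken sensor.

\begin{lemma}\label{lem:separation}
Almost surely, for every $M$ there is $C_1>0$ such that the following holds for every $Q$ and all sufficiently small dyadic $\ell$, the smallness depending on $M$ and $Q$. Let $\by,\wt\by$ be trajectories of systems in $\mathcal A_M$, and let $[t,t+\ell]\subset[0,T]$. If
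\[
|Y(t)-\wt Y(t)|\ge C_1\ell^{1/2-3\eta},
\]
then $|h-\wt h|<\ell^3$ at fewer than $m_2$ of the points $t+k\ell/Q$, $1\le k\le Q$.
\end{lemma}

\begin{proof}
Let $\bn$ and $\bnu$ be the unit vectors in the directions of $\bz(t)-\by(\theta)$ and $\by(\theta)-\bz(h)$. Differentiating the retarded-time equations gives
\[
h'=\frac{1-\bn\cdot\bz'(t)}{1-\bn\cdot\by'(\theta)}\;
\frac{1-\bnu\cdot\by'(\theta)}{1-\bnu\cdot\bz'(h)},
\]
where the first factor is $\theta'$. Both factors lie between positive constants. A second differentiation gives
\begin{equation}\label{eq:h2}
h''=\be\cdot\bB(t)+\frac{\sigma(h')^2\,\bnu}{1-\bnu\cdot\bz'(h)}\cdot\bB(h)+g,
\qquad
\be=-\frac{\sigma h'\,\bn}{1-\bn\cdot\bz'(t)},
\end{equation}
with $g$ and both coefficients uniformly Lipschitz.

The pair $(h(t),\be(t))$ determines $Y(t)$. Indeed, $\bn=-\be/|\be|$ and $Y(t)=(\bz(t)-\rho\bn,\,t-\rho)$ with $\rho=t-\theta$. Put $\bd=\bz(t)-\bz(h)$. Squaring the relation $t-h-\rho=|\bd-\rho\bn|$ yields
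\[
\rho=\frac{(t-h)^2-|\bd|^2}{2(t-h-\bn\cdot\bd)}.
\]
We have $t-h\ge2(R_1-R)$ and $|\bd|\le c_0(t-h)$, and $|\be|$ is bounded below. Hence
\[
|Y(t)-\wt Y(t)|\le C_1\max\{|h(t)-\wt h(t)|,\ |\be(t)-\wt\be(t)|\}.
\]
If $|h(t)-\wt h(t)|\ge\ell^{1/2-3\eta}$, then $|h-\wt h|\ge\ell^3$ on all of $[t,t+\ell]$ by Lipschitz continuity. Otherwise $|\be(t)-\wt\be(t)|\ge\ell^{1/2-3\eta}$. By \eqref{eq:h2}, $h-\wt h$ has a $(2,\Lambda)$-expansion with time arguments $t,h,\wt h$ and with $\ba_0=\be-\wt\be$. Lemma~\ref{lem:rough} then gives $|h-\wt h|\ge\ell^{3-2\eta}/(2\Lambda^2)\ge\ell^3$ with fewer than $m_2$ exceptions.
\end{proof}

We write $\theta_j,Y_j,h_j$ for the functions associated with $\by_j$. Each scattering gains one derivative, and so multiple scattering does not contribute to the delayed Brownian terms of the signal.

\begin{lemma}\label{lem:signal}
There are $\Lambda,c>0$ such that the signal of every system in $\mathcal A_M$ has an $(N,\Lambda)$-expansion on $[0,T]$ of the form
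\[
U''=\sigma\nabla\usc(\bz(t),t)\cdot\bB(t)+\sum_{j=1}^N\ba_j\cdot\bB(h_j)+g,
\qquad |\ba_j|\ge c\,\varphi(h_j).
\]
\end{lemma}

\begin{proof}
Put $s_j(t)=\tau_{\bz}(\by_j(t),t)$ and $F_j(t)=\uin(\by_j(t),t)$. Then $s_j\in C^2$ and $F_j\in C^1$. We rewrite \eqref{eq:response} as
\begin{equation}\label{eq:ode}
q_j'=\frac{4\pi}{\gamma_j^2}\Bigl(F_j+\sum_{k\ne j}u_k(\by_j(t),t)\Bigr)-\kappa_jq_j,
\qquad \kappa_j=\frac{4\pi\alpha_j}{\gamma_j^2}+\gamma_j^2\,\by_j'\cdot\by_j''\in C^3 .
\end{equation}
Away from the world line of $\by_k$, we have $\tau_{\by_k}\in C^5$ and $G_{\by_k}\in C^4$. Gronwall's inequality bounds the $q_j$ uniformly on $\mathcal A_M$. Using \eqref{eq:ode} twice then bounds them in $C^2$. Hence every term on the right of \eqref{eq:ode}, except the one containing $F_j$, is bounded in $C^2$. The only term of $F_j'$ that is not Lipschitz comes from differentiating $\bz'(s_j)$ in $G_{\bz}$. Therefore
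\begin{equation}\label{eq:q2}
q_j''=\bb_j\cdot\bB(s_j)+g_j,\qquad
\bb_j=\frac{\sigma\varphi(s_j)s_j'}{\gamma_j^2}\bigl(4\pi G_{\bz}(\by_j(t),t)\bigr)^2\bigl(\by_j-\bz(s_j)\bigr),
\end{equation}
with $\bb_j$ and $g_j$ uniformly Lipschitz. Now differentiate $U=\sum_jq_j(\theta_j)G_{\by_j}(\bz(t),t)$ twice. The terms containing $\bz''(t)$ add up to $\nabla\usc\cdot\bz''(t)$. The terms containing $q_j''$ are $q_j''(\theta_j)(\theta_j')^2G_{\by_j}$, and all others are Lipschitz. Since $h_j=s_j\circ\theta_j$, the lemma follows with $\ba_j=(\theta_j')^2G_{\by_j}\bb_j(\theta_j)$.
\end{proof}

\begin{theorem}\label{thm:points}
Let $\bz=\bp$ be shaken. Almost surely, the following statements hold for every $M$.
\begin{enumerate}
\item For every compact set $\mathcal K\subset\mathcal D$ there are $C,\varepsilon_0>0$ with the following property. If two systems in $\mathcal A_M$ satisfy $\varepsilon:=\|U-\wt U\|_{L^\infty(0,T)}\le\varepsilon_0$, then for every $j$ and $t$ with $(\by_j(t),t)\in\mathcal K$ there is $k$ such that
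\begin{equation}\label{eq:holder}
|\by_j(t)-\wt\by_k(t)|\le C\varepsilon^{1/16}.
\end{equation}
\item If two systems in $\mathcal A_M$ satisfy $U=\wt U$ on $[0,T]$, then they have the same number of world lines meeting $\mathcal D$. After relabeling, these world lines coincide in $\mathcal D$, and $\alpha_j(t)=\wt\alpha_j(t)$ whenever $(\by_j(t),t)\in\mathcal D$.
\end{enumerate}
\end{theorem}

\begin{proof}
\smallskip\noindent\textbf{Step 1. Stability.}
An event of the $j$th world line in $\mathcal K$ equals $Y_j(t_0)$ for some $t_0$. Both $h_j(t_0)$ and $T-t_0$ are bounded below by a positive constant depending on $\mathcal K$. For any other trajectory $\by$, the subsonic condition gives
\begin{equation}\label{eq:equal-time}
|\by_j(\theta_j(t_0))-\by(\theta_j(t_0))|\le2|Y_j(t_0)-Y(t_0)|.
\end{equation}
In particular, $|Y_j(t_0)-Y_k(t_0)|\ge1/(2M)$ for $k\ne j$. Let $\rho_0\le1/(2M)$ be a small constant, and let $\rho$ be the minimum of $\rho_0$ and the numbers $|Y_j(t_0)-\wt Y_k(t_0)|$. We may assume $\rho>0$. Let $\ell$ be the largest dyadic number with $C_1\ell^{1/2-3\eta}\le\rho$.

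Apply Lemma~\ref{lem:separation} with $Q=2Mm_2$ to $\by_j$ and each of the other trajectories of the two systems. There are fewer than $2M$ of them, so some $t_1\in(t_0,t_0+\ell]$ satisfies
\[
|h_j(t_1)-h_k(t_1)|\ge\ell^3\quad(k\ne j),\qquad |h_j(t_1)-\wt h_k(t_1)|\ge\ell^3\quad(\text{all }k).
\]
By Lemma~\ref{lem:signal}, $U-\wt U$ has a $(2M,\Lambda)$-expansion, after adding zero multiples of $\bB(t)$ if necessary. We take the term containing $\bB(h_j)$ as the term of index zero. At $t_1$ its coefficient is bounded below, and so is $t_1-h_j(t_1)$. Let $\ell'$ be the largest dyadic number not exceeding $\ell^3/\Lambda$. Lemma~\ref{lem:rough} on $[t_1,t_1+\ell']$, with $Q=m_{2M}$, gives
\[
\varepsilon\ge c\,(\ell')^{5/2+\eta}\ge c'\rho^{(15/2+3\eta)/(1/2-3\eta)}\ge c'\rho^{16}.
\]
If $\varepsilon<c'\rho_0^{16}$, then $\rho=|Y_j(t_0)-\wt Y_k(t_0)|$ for some $k$, and \eqref{eq:holder} follows from \eqref{eq:equal-time}.

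\smallskip\noindent\textbf{Step 2. Uniqueness of the trajectories.}
Let $U=\wt U$. By Step~1 and symmetry, the unions of the world lines of the two systems have the same intersection with $\mathcal D$. Each world line meets $\mathcal D$ in a connected, relatively closed set, and within one system these sets are disjoint. The nonempty ones are thus the connected components of the union. This gives the relabeling. We discard the world lines that miss $\mathcal D$.

\smallskip\noindent\textbf{Step 3. Uniqueness of the scattering parameters.}
We work in the cone $|\bx-\bz(T)|<T-t$. The strengths $q_j$ and $\wt q_j$ vanish until the common world line enters $\mathcal D$. Hence, with $d_j=q_j-\wt q_j$,
\[
w:=\usc-\wt u^{\mathrm{sc}}=\sum_jw_j,\qquad w_j=d_j(\tau_{\by_j})G_{\by_j}.
\]
Subtracting the equations \eqref{eq:ode} for the two systems gives
\[
d_j'+\frac{4\pi}{\gamma_j^2}(\alpha_j-\wt\alpha_j)\wt q_j
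=\frac{4\pi}{\gamma_j^2}\sum_{k\ne j}w_k(\by_j(t),t)-\kappa_jd_j .
\]
It follows first that $d_j\in C^3$, and then that the right-hand side is $C^3$. By \eqref{eq:q2},
\begin{equation}\label{eq:d3}
d_j'''=-\frac{4\pi}{\gamma_j^2}(\alpha_j-\wt\alpha_j)\,\bb_j\cdot\bB(s_j)+\text{a Lipschitz function}.
\end{equation}

Since $w$ is $C^3$ near the sensor, the function $w(\bz(t),t)=0$ has a local expansion with the single term $\sigma\nabla w\cdot\bB(t)$. By \eqref{eq:vanish}, $\nabla w(\bz(t),t)=0$ for $0<t<T$. The chain rule then shows that $f(t):=(\partial_tw)(\bz(t),t)$ also vanishes. On the other hand,
\[
\partial_tw=\sum_j\Bigl[d_j'(\tau_{\by_j})\,(\partial_t\tau_{\by_j})\,G_{\by_j}+d_j(\tau_{\by_j})\,\partial_tG_{\by_j}\Bigr],
\qquad \partial_t\tau_{\by_j}>0.
\]
Differentiating as in Lemma~\ref{lem:signal} and using \eqref{eq:d3}, we see that $f$ has a local expansion with time arguments $t,h_1,\dots,h_N$. Where $h_j(t)>0$, the coefficient of $\bB(h_j)$ is a nonzero vector multiplied by $(\alpha_j-\wt\alpha_j)(\theta_j(t))$. By Lemma~\ref{lem:separation}, every interval contains a time at which $h_j$ differs from all the other $h_k$. Thus \eqref{eq:vanish} and continuity give $(\alpha_j-\wt\alpha_j)(\theta_j(t))=0$ whenever $h_j(t)>0$ and $t<T$, that is, whenever $Y_j(t)\in\mathcal D$.
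\end{proof}

\begin{remark}
The theorem fails for a sensor at rest, whose signal is unchanged by rotations about its position. We also note that Step~1 uses only the Brownian terms of the signal. Hence \eqref{eq:holder} remains true with $\varepsilon=\|U-\wt U-f\|_{L^\infty}$ for any unknown $f$ with $\|f\|_{C^3}\le M$. Smooth interference need not be small.
\end{remark}

\section{Recovery of the wave field}\label{sec:field}

We now show that a shaken receiver records the entire field. For $s>1$ and an open set $\mathcal O\subset\R^4$, we write $u\in\mathcal G^s(\mathcal O;M)$ if
\[
|\partial^\beta u|\le M^{1+|\beta|}(\beta!)^s\quad\text{in }\mathcal O\text{ for all multi-indices }\beta .
\]
A function is \emph{Gevrey} if it satisfies such bounds locally. Gevrey classes contain cutoff functions and are closed under products, composition, and the implicit function theorem; see \cite{Rodino,Komatsu}. All solutions below are real, and $B(X,r)$ is a Euclidean ball in $\R^4$.

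The first lemma shows that a polynomial cannot be very small along the graph of $\bW$. Let $|P|$ denote the sum of the absolute values of the coefficients of $P$.

\begin{lemma}\label{lem:remez}
For large $K$, with probability at least $1-Ce^{-K^2/6}$, every real polynomial $P(\bxi,\tau)$ of degree at most $K$ on $\R^3\times\R$ satisfies
\begin{equation}\label{eq:remez}
|P|\le e^{K^2}\max_{0\le\tau\le1}|P(\bW(\tau),\tau)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\boldsymbol g$ be a standard Gaussian vector in $\R^3$, and let $p\ne0$ be a polynomial of degree at most $K$. The Carbery--Wright inequality \cite[Theorem~8]{CW} states that
$\mathbb P(|p(\boldsymbol g)|\le a)\le CK(a/\|p(\boldsymbol g)\|_{L^2})^{1/K}$.
Expansion in Hermite polynomials gives $|p|\le K^{CK}\|p(\boldsymbol g)\|_{L^2}$. Hence
\begin{equation}\label{eq:CW}
\mathbb P(|p(\boldsymbol g)|\le a)\le K^C(a/|p|)^{1/K}.
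\end{equation}

Put $Q=K^6$ and $\tau_k=k/Q$, and fix $P$ with $|P|=1$. The coefficient of some monomial $\bxi^\beta$ is a polynomial in $\tau$ of norm at least $(K+1)^{-3}$. Lagrange interpolation at any $K+1$ of the points $\tau_k$ therefore shows that $|P(\cdot,\tau_k)|\ge K^{-CK}$ for all but at most $K$ indices $1\le k\le Q$. Given $\bB$ on $[0,\tau_{k-1}]$, we have $\bW(\tau_k)=\boldsymbol\mu_k+(20Q^5)^{-1/2}\boldsymbol g$, where $\boldsymbol\mu_k$ is the conditional mean. If $|\boldsymbol\mu_k|\le K$, this affine substitution changes the norm of a polynomial by a factor of at most $K^{CK}$. By \eqref{eq:CW}, for each of the good indices the event
\[
|\boldsymbol\mu_k|\le K,\qquad |P(\bW(\tau_k),\tau_k)|\le2e^{-K^2}
\]
has conditional probability at most $K^Ce^{-K}$. The probability that these events occur for all $k$ is at most $e^{-K^7/2}$.

The sphere $|P|=1$ has an $e^{-2K^2}$-net with at most $e^{CK^6}$ elements. Outside an event of probability $Ce^{-K^2/6}$, we have $\max_{[0,1]}|\bB|\le K$. In that case $|\boldsymbol\mu_k|\le K$ and $|\bW|\le K$, so passing to the nearest element of the net changes $P(\bW(\tau),\tau)$ by at most $K^Ke^{-2K^2}\le e^{-K^2}$. A union bound over the net completes the proof.
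\end{proof}

Lemma~\ref{lem:remez} will give exponential smallness in a thin tube about the world line. The next two lemmas, which are deterministic, widen the tube. Let $S_a$ denote convolution on $\R^4$ with the Gaussian probability density of covariance $a^2I$. It preserves solutions of the wave equation and the bound $|v|\le1$, and $S_aS_b=S_{(a^2+b^2)^{1/2}}$. The essential point is that widening by a large factor costs only an arbitrarily small power of that factor in the exponent.

\begin{lemma}\label{lem:step}
Let $c_1<1$ and $\nu>0$. There are $\vartheta\in(0,1/4)$ and $C_2,L_*>0$ with the following property. Let $v$ be a smooth solution of $\Box v=0$ on $\R^4$ with $|v|\le1$. Suppose that $|\bb|\le c_1$, $L\ge L_*$, and
\[
|v(\bx,t)|\le e^{-L}\qquad\text{for }|t|\le1/\vartheta,\ |\bx-t\bb|\le\vartheta .
\]
Then $|S_av|\le\exp(-(2\vartheta)^\nu L)$ on the closed unit ball, where $a^2=C_2/L$.
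\end{lemma}

\begin{proof}
Let $(\bx',t')$ be the coordinates given by the Lorentz boost that brings the line $\bx=t\bb$ to rest. The boost and its inverse have norm at most $k=k(c_1)\ge1$, and $|\bx-t\bb|\le|\bx'|$. For small $\vartheta$ we thus have $|v|\le e^{-L}$ when $|\bx'|\le\vartheta$ and $|t'|\le1/(2k\vartheta)$. Set
\[
\mu=\frac{\log2}{\log(8k/\vartheta)},\qquad a^{-2}=\frac{\mu L}{64k^4}.
\]
Write $S_a=S^\perp S^\parallel$, where $S^\parallel$ averages in the direction $(\bb,1)$ and $S^\perp$ averages over its Euclidean orthogonal complement. The operator $S^\parallel$ is a Gaussian convolution in $t'$ of variance $1/\lambda$, with $a^{-2}\le\lambda\le k^2a^{-2}$. For $|t_0|\le2k$, define
\[
F(\bx',y)=\Bigl(\frac{\lambda}{2\pi}\Bigr)^{1/2}\int_\R e^{-\lambda(t_0+iy-t')^2/2}\,v(\bx',t')\,dt'.
\]
Since $\Box v=0$, the function $F$ is harmonic on $\R^4$, and $|F|\le e^{\lambda y^2/2}$. Thus $|F|\le e^{\mu L/2}$ on $B(0,8k)$. On $B(0,\vartheta)$, splitting the integral at $|t'|=1/(2k\vartheta)$ gives
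\[
|F|\le e^{\mu L/2}\bigl(e^{-L}+2e^{-\lambda/(32k^2\vartheta^2)}\bigr)\le3e^{\mu L/2-L}
\]
for small $\vartheta$, because $\mu/\vartheta^2\to\infty$ as $\vartheta\to0$.

The mean of $|F|^2$ over the sphere of radius $\rho$ is a power series in $\rho^2$ with nonnegative coefficients, so its logarithm is convex in $\log\rho$. Since $4k=\vartheta^\mu(8k)^{1-\mu}$, the root mean square of $F$ on the sphere of radius $4k$ is at most $3e^{-\mu L/2}$. Poisson's formula gives $|F(\bx',0)|\le Ce^{-\mu L/2}$ for $|\bx'|\le2k$. Hence $|S^\parallel v|\le Ce^{-\mu L/2}$ on $B(0,2)$ in the original coordinates. On the closed unit ball we obtain
\[
|S_av|\le Ce^{-\mu L/2}+Ce^{-1/(4a^2)}\le Ce^{-c\mu L},\qquad c=\frac1{256k^4}.
\]
Choose $\vartheta$ so small that $c\mu\ge2(2\vartheta)^\nu$, and then choose $L_*$ large.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $s>1$, $c_1<1$, and $M,r>0$. There are $r_0\in(0,r)$ and $C>0$ with the following property. Let $\bze$ be a $C^2$ path on $[t_*-r,t_*+r]$ with $|\bze'|\le c_1$ and $|\bze''|\le M$, and put $X_*=(\bze(t_*),t_*)$. Let $u\in\mathcal G^s(B(X_*,r);M)$ solve $\Box u=0$. If $K\ge1$ and $|u|\le e^{-K}$ at all points of $B(X_*,r)$ with $|\bx-\bze(t)|\le K^{-s}$, then
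\[
|u|\le C\exp\bigl(-K^{1/(4s)}\bigr)\quad\text{on }B(X_*,r_0).
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Multiply the Cauchy data of $u$ at time $t_*$ by a Gevrey cutoff equal to one for $|\bx-\bze(t_*)|\le r/4$, and solve the wave equation on $\R^4$. The new solution equals $u$ on $B(X_*,r/8)$. By its Fourier representation, it belongs to $\mathcal G^s(\R^4;C)$. After dividing by a constant, we may thus assume that $u$ is such a global solution and that $|u|\le1$.

Take $\vartheta$ from Lemma~\ref{lem:step} with $\nu=1/(2s)$. Put $\rho_*=\min\{1,2\vartheta^3/M,\vartheta r/64\}$, $L=K^{1/2}$, and
\[
\rho_n=\frac{K^{-s}}{(2\vartheta)^{n}},\qquad L_n=(2\vartheta)^{n\nu}K,\qquad
l_n=\frac r{16}-\frac1\vartheta\sum_{i=1}^n\rho_i .
\]
As long as $\rho_n\le\rho_*$, we have $L_n=K(\rho_0/\rho_n)^\nu\ge L$ and $l_n\ge r/32$. Define $v_0=u$ and $v_{n+1}=S_{a_n}v_n$, where $a_n^2=C_2\rho_{n+1}^2/L_n$. We claim that, for $\rho_n\le\rho_*$,
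\begin{equation}\label{eq:induction}
|v_n|\le e^{-L_n}\qquad\text{for }|t-t_*|\le l_n,\ |\bx-\bze(t)|\le\rho_n .
\end{equation}
This holds for $n=0$. Suppose that it holds for $n$, that $\rho_{n+1}\le\rho_*$, and that $|t_0-t_*|\le l_{n+1}$. For $|t-t_0|\le\rho_{n+1}/\vartheta$, the tangent line to $\bze$ at $t_0$ differs from $\bze$ by at most
\[
M\rho_{n+1}^2/(2\vartheta^2)\le\vartheta\rho_{n+1}=\rho_n/2 .
\]
So the cylinder of radius $\vartheta\rho_{n+1}$ about this segment lies in the tube \eqref{eq:induction}. Lemma~\ref{lem:step}, rescaled by $\rho_{n+1}$, gives $|v_{n+1}|\le e^{-L_{n+1}}$ on the closed ball of radius $\rho_{n+1}$ about $(\bze(t_0),t_0)$. This proves the claim.

We stop at the last $n$ with $\rho_n\le\rho_*$ and put $r_0=\vartheta\rho_*/2$. We have found that
\[
|S_au|\le e^{-L}\quad\text{on }B(X_*,4r_0),\qquad a^2=\sum_{i<n} a_i^2\le C/L .
\]
It remains to remove the smoothing. Let $b^2=a^2+1/L$. The function $S_bu=S_{L^{-1/2}}S_au$ is entire, and for $X\in B(X_*,2r_0)$ and $Z\in\R^4$,
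\[
|S_bu(X+iZ)|\le e^{L|Z|^2/2}\bigl(e^{-L}+Ce^{-r_0^2L}\bigr).
\]
Let $\Delta_4=\Delta+\partial_t^2$. Cauchy's estimates give $|\Delta_4^kS_bu|\le C^{k+1}(2k)!\,e^{-cL}$ on $B(X_*,r_0)$. Since $S_b=\exp(b^2\Delta_4/2)$, Taylor's formula for the heat semigroup gives, on this ball,
\begin{align*}
|u|&\le\sum_{k<m}\frac{(b^2/2)^k}{k!}|\Delta_4^kS_bu|+\frac{(b^2/2)^m}{m!}\|\Delta_4^mu\|_{L^\infty}\\
&\le Ce^{-cL}\sum_{k<m}\Bigl(\frac{Cm}{L}\Bigr)^k+C\Bigl(\frac{Cm^{2s-1}}L\Bigr)^m .
\end{align*}
For $m=\lfloor L^{1/(2s)}\rfloor=\lfloor K^{1/(4s)}\rfloor$, the right-hand side is at most $Ce^{-m}$.
\end{proof}

For $0\le t_1<t_2\le T$, let $\Gamma=\{(\bp(t),t):t_1<t<t_2\}$ and
\[
\mathcal D(t_1,t_2)=\{(\bx,t):\ |\bx-\bp(t_1)|<t-t_1,\ \ |\bx-\bp(t_2)|<t_2-t\}.
\]

\begin{theorem}\label{thm:field}
Let $\bp$ be shaken. Almost surely, the following statements hold for all $t_1,t_2$.
\begin{enumerate}
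\item If $u$ is a Gevrey solution of $\Box u=0$ in a neighborhood of $\Gamma$ and $u=0$ on $\Gamma$, then $u=0$ in a neighborhood of $\Gamma$.
\item For all $s>1$, $M>0$, and compact $\mathcal K\subset\mathcal D(t_1,t_2)$, there are $C,\kappa>0$ such that every solution $u\in\mathcal G^s(\mathcal D(t_1,t_2);M)$ with $\sup_\Gamma|u|\le\varepsilon<1$ satisfies
\begin{equation}\label{eq:field}
\sup_{\mathcal K}|u|\le C\exp\bigl(-|\log\varepsilon|^\kappa\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\smallskip\noindent\textbf{Step 1. The event of full probability.}
By the Cameron--Martin theorem, the law of $\bB+(\bp_0''-\bp_0''(0))/\sigma$ on $[0,T]$ is equivalent to that of $\bB$. We may therefore assume that $\bp_0''$ is constant on $[0,T]$. Then
\[
\bp(t_0+r)=\overline\bp(r)+\sigma\bW_{t_0}(r),
\]
where $\overline\bp$ is the quadratic Taylor polynomial of $\bp$ at $t_0$. For $K\in\mathbb N$, put $\delta=e^{-3K}$. Each process $\tau\mapsto\delta^{-5/2}\bW_{t_0}(\delta\tau)$, $t_0\ge0$, has the law of $\bW$. By Lemma~\ref{lem:remez} and the Borel--Cantelli lemma, almost surely, \eqref{eq:remez} holds for all these processes with $t_0\in\delta\mathbb Z\cap[0,T]$ once $K$ is large. We fix such a realization.

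\smallskip\noindent\textbf{Step 2. Smallness near the world line.}
Let $X_*\in\Gamma$, and let $u\in\mathcal G^s(B(X_*,4r);M)$ be a solution with $|u|\le\varepsilon$ on $\Gamma$, where $r$ is small. Put $K=\lfloor(|\log\varepsilon|/2)^{1/2}\rfloor$, which we may assume to be large. For a grid point $t_0$ within $2r$ of the time of $X_*$, let $P_0$ be the Taylor polynomial of degree $K-1$ at the origin of
\[
(\bxi,\tau)\longmapsto u(\overline\bp(\tau)+\bxi,\,t_0+\tau).
\]
These functions satisfy uniform Gevrey bounds. For $|\bxi|,|\tau|\le\delta$, the Taylor remainder is at most $C^{K+1}(K!)^{s-1}\delta^K\le e^{-2K^2}$. Moreover, $|\sigma\bW_{t_0}|\le C\delta^2\le\delta$ on $[0,\delta]$, and $\varepsilon\le e^{-2K^2}$. Applying \eqref{eq:remez} to $P(\bxi,\tau)=P_0(\sigma\delta^{5/2}\bxi,\delta\tau)$ gives $|P|\le2e^{-K^2}$. Since $\sigma\delta^{5/2}\ge e^{-8K}$, it follows that
\[
|\partial_{\bx}^\beta u(\bp(t_0),t_0)|/\beta!\le2e^{-K^2/2}\qquad\text{for }|\beta|\le n:=\lfloor K/16\rfloor .
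\]
Taylor's formula in $\bx$ now gives
\[
|u(\bx,t_0)|\le Ce^{-K^2/2}+C(Cn^{s-1}K^{-s})^n\le e^{-2K}
\qquad\text{for }|\bx-\bp(t_0)|\le2K^{-s}.
\]
The grid has spacing $e^{-3K}$ and $u$ is Lipschitz. Hence $|u|\le e^{-K}$ at all points of $B(X_*,r)$ with $|\bx-\bp(t)|\le K^{-s}$. By Lemma~\ref{lem:tube},
\begin{equation}\label{eq:local}
|u|\le C\exp\bigl(-c|\log\varepsilon|^{1/(8s)}\bigr)\quad\text{on }B(X_*,r_0).
\end{equation}
Letting $\varepsilon\to0$ proves assertion~(1).

\smallskip\noindent\textbf{Step 3. Smallness in the diamond.}
Say that $u$ is small on a set if \eqref{eq:field} holds there with some $C,\kappa$ independent of $u$. Let $X\in\mathcal D(t_1,t_2)$. Choose $t_1<a<b<t_2$ and a smooth path $\bze_1$ on $[a,b]$, of speed less than one, whose world line passes through $(\bp(a),a)$, $X$, and $(\bp(b),b)$. The paths $\bze_\lambda=(1-\lambda)\bp+\lambda\bze_1$, $0\le\lambda\le1$, are uniformly subsonic and bounded in $C^2$. Their world lines fill a compact subset of $\mathcal D(t_1,t_2)$. Choose $r$ less than the distance from this set to the boundary, and so small that $u$ is small on the balls of radius $3r$ about the two common endpoints. Take $r_0$ from Lemma~\ref{lem:tube}. After decreasing it, \eqref{eq:local} shows that $u$ is small within distance $r_0$ of the world line of $\bze_0$.

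Suppose that this is true for $\bze_\lambda$, with exponent $\kappa$, and that $|\bze_{\lambda'}-\bze_\lambda|\le r_0/2$. Then Lemma~\ref{lem:tube} applies, with $K=|\log\varepsilon|^\kappa/2$, at each point of the world line of $\bze_{\lambda'}$ with $a+r\le t\le b-r$. The remaining points are covered by the endpoint balls. So the same statement is true for $\bze_{\lambda'}$. After finitely many steps, $u$ is small near $X$. Compactness of $\mathcal K$ completes the proof.
\end{proof}

\begin{remark}
The field has to be smoother than the trajectory. For any subsonic path with first component $p_1$, the maps $\psi_\pm(t)=t\pm p_1(t)$ are increasing, and for every function $g$ the solution
\[
g\bigl(\psi_-^{-1}(t-x_1)\bigr)-g\bigl(\psi_+^{-1}(t+x_1)\bigr)
\]
vanishes on the world line. Thus Theorem~\ref{thm:field} fails for $C^2$ solutions, and it fails for every Gevrey trajectory.
\end{remark}

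\section{Recovery of extended scatterers}\label{sec:extended}

In this section the receiver $\bp$ is shaken, while $\bz$ and $\varphi$ are Gevrey. For example, the emitter may be at rest with $\varphi(t)=e^{-1/t}$ for $t>0$. The field $\uin$ is then Gevrey away from the emitter. To verify the regularity of scattered fields, we use the implication
\begin{equation}\label{eq:iterates}
\Box u=0\text{ in }\mathcal O,\quad\|\partial_t^ku\|_{L^2(\mathcal O)}\le C^{k+1}(k!)^s\ \ (k\ge0)
\quad\Longrightarrow\quad u\text{ is Gevrey in }\mathcal O .
\end{equation}
Indeed, $\Delta_4^ku=2^k\partial_t^{2k}u$, and by the theorem on elliptic iterates \cite[Chapter~8]{LM}, the bounds $\|\Delta_4^ku\|_{L^2}\le C^{k+1}((2k)!)^s$ imply interior Gevrey regularity. We also need a form of John's global Holmgren theorem \cite{John}.

\begin{lemma}\label{lem:sweep}
Let $w$ be a distribution with $\Box w=0$ in an open set $\mathcal O\subset\R^4$. Let $\bze_r:[a,b]\to\R^3$, $0\le r\le1$, be a continuous family of paths with a common Lipschitz constant less than one and with world lines in $\mathcal O$. If $w$ vanishes near the world line of $\bze_0$ and near the endpoints of all the world lines, then it vanishes near the world line of $\bze_1$.
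\end{lemma}

\begin{proof}
Choose $\rho>0$ so that the $4\rho$-neighborhoods of the world lines lie in $\mathcal O$, and so that those of the endpoints and of the first world line miss $\supp w$. Mollification gives smooth paths $\boldsymbol\omega_0,\dots,\boldsymbol\omega_n$ of speed less than one with $|\boldsymbol\omega_{i+1}-\boldsymbol\omega_i|\le\rho$. Each lies within $\rho$ of a member of the family, starting with $\bze_0$ and ending with $\bze_1$. Let $Z_i=\{a\le t\le b,\ |\bx-\boldsymbol\omega_i(t)|\le2\rho\}$. The support misses $Z_0$. If it missed $Z_i$ and met $Z_{i+1}$, then $|\bx-\boldsymbol\omega_{i+1}(t)|$ would attain a positive minimum on $Z_{i+1}\cap\supp w$ at a time in $(a,b)$. The level surface through this point is noncharacteristic, and $w$ vanishes on one side of it. This contradicts Holmgren's theorem \cite[Theorem~8.6.5]{Hormander}. Hence the support misses $Z_n$.
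\end{proof}

All scattered fields in this section vanish for $t<R_1-R$.

\begin{lemma}\label{lem:shell}
Let $E\subset\R^3$ be open, and let $w$ solve $\Box w=0$ in $E\times(-\infty,T)$ and vanish for $t$ less than some positive number.
\begin{enumerate}
\item If $w$ vanishes near $\{\ba\}\times(-\infty,t']$, where $t'<T$, and a curve of length $l$ in $E$ joins $\ba$ to $\ba'$, then $w$ vanishes near $\{\ba'\}\times(-\infty,t'-2l]$.
\item Almost surely, the following holds. If $E=\{|\bx|>R\}$, $w$ is Gevrey, and $w(\bp(t),t)=0$ for $0<t<T$, then $w=0$ for $R<|\bx|<4R_2$ and $t<T-T_1$, where $T_1=34R_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\boldsymbol c$ parametrize the curve by arc length. Apply Lemma~\ref{lem:sweep} on $[0,t']$ to the paths $\boldsymbol c(\min\{rl,(t'-t)/2\})$. For (2), Theorem~\ref{thm:field} shows that $w$ vanishes near the world line of $\bp$. For $t'<T$, Lemma~\ref{lem:sweep} applied to the paths $\bp(\max\{t,rt'\})$ on $[0,t']$ shows that $w$ vanishes near $\{\bp(t')\}\times(-\infty,t']$. Any two points of the shell $R<|\bx|<4R_2$ are joined in it by a curve of length less than $17R_2$, so (1) applies.
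\end{proof}

\subsection{Stationary obstacles of arbitrary shape}
Let $\mathcal B_l$ be the class of compact sets $D\subset\Omega$ that are the closures of their interiors and for which every point of $\Omega\setminus D$ is joined to $\partial\Omega$ by a curve of length at most $l$ avoiding $D$. Every smooth obstacle in $\Omega$ with connected complement belongs to some $\mathcal B_l$. The total field $u=\uin+\usc$ satisfies the sound-soft condition in the weak sense. That is, $\chi u(\cdot,t)\in H^1_0(\R^3\setminus D)$, where $\chi\in C_c^\infty(\{|\bx|<R_1\})$ equals one on $\overline\Omega$.

\begin{theorem}\label{thm:obstacle}
There is $T_*$, depending only on $l$, $R$, and $R_2$, such that for $T\ge T_*$ the following holds almost surely. If two sound-soft obstacles $D,\wt D\in\mathcal B_l$ give the same signal on $[0,T]$, then $D=\wt D$.
\end{theorem}

\begin{proof}
The function $u-(1-\chi)\uin$ solves the homogeneous Dirichlet problem with the source $[\Box,\chi]\uin$. This source is causal and Gevrey in time with values in $L^2$. Differentiating in $t$, and using the energy estimate and \eqref{eq:iterates}, we find that $\usc$ is Gevrey outside $D$. So Lemma~\ref{lem:shell} applies to $w=\usc-\wt u^{\mathrm{sc}}$. The rest is a version of the classical argument for data on an open set; compare \cite{Isakov}.

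Let $E$ be the unbounded component of $\R^3\setminus(D\cup\wt D)$, and let $d(\bx)$ be the distance from $\bx$ to $\R^3\setminus\Omega$ along curves in $E$. Set
\[
T'=2(l+\pi R)+R_2+1,\qquad T_*=T_1+3T'+9 .
\]
By Lemma~\ref{lem:shell}, $u=\wt u$ for $t\le T'$ at all $\bx\in E$ with $|\bx|<R_1$ and $d(\bx)<T'+3$. Choose a smooth nonincreasing function $\psi$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. Let $\omega=1-\psi(d-t)$ in $E$ and $\omega=1$ elsewhere. For $0\le t\le T'$, $\omega$ vanishes outside $\Omega$.

Put $f=\chi\partial_tu$ and $\wt f=\chi\partial_t\wt u$. The restriction of $\min\{|f|,|\wt f|\}$ to $E$ lies in $H^1_0(E)$ and dominates $|\psi(d-t)\wt f|$. Hence $\psi(d-t)\wt f\in H_0^1(E)$, and so $\omega\,\partial_t\wt u\in H_0^1(\R^3\setminus\wt D)$. Testing the equation for $\wt u$ with this function gives
\[
\frac d{dt}\int_{\R^3\setminus\wt D}\omega\,e\,d\bx
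=\int_E\psi'(d-t)\bigl(e+\partial_t\wt u\,\nabla\wt u\cdot\nabla d\bigr)\,d\bx\le0,
\qquad e=\frac{|\partial_t\wt u|^2+|\nabla\wt u|^2}2,
\]
because $|\nabla d|\le1$. Therefore $\wt u=0$ outside $E$ for $t\le T'$. The same holds for $u$.

Suppose that $D\ne\wt D$. By symmetry we may assume that $E\ne\R^3\setminus\wt D$. The latter set is connected, so it contains a point of $\partial E$, and hence an interior point $\ba$ of $D$. Thus $\wt u$ vanishes near $\{\ba\}\times(-\infty,T')$. A curve in $\overline\Omega\setminus\wt D$ of length at most $l+\pi R$ joins $\ba$ to $\ba'=R\bz(0)/|\bz(0)|$. Applying Lemma~\ref{lem:shell}(1) in a neighborhood of this curve gives $\wt u(\ba',t)=0$ for $t\le R_2$. However, just after the time $|\bz(0)|-R$ the incident wave has not yet reached $\wt D$, and $\wt u(\ba',t)=\uin(\ba',t)>0$. This is a contradiction.
\end{proof}

\subsection{Moving polyhedral inclusions}
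Let $D_0$ be a compact convex polyhedron with nonempty interior, and let
\[
D(t)=\by(t)+A(t)D_0\subset\Omega .
\]
Here $\by$ and the invertible matrix $A$ are Gevrey in $t$, with $\by(0)=0$ and $A(0)=I$, and $|\by'+A'\bxi|\le c_0$ for $\bxi\in D_0$. This includes rigid motions with rotation. The total field is the causal solution of
\[
(\Box-V)u=\varphi(t)\delta(\bx-\bz(t)),\qquad V(\bx,t)=\lambda(\bx,t)\mathbf 1_{D(t)}(\bx),
\]
where the contrast $\lambda>0$ is Gevrey. The sign of $V$ is that of the short-range potentials in \cite{LHL}. All of $D_0,\by,A,\lambda$ are unknown.

\begin{lemma}\label{lem:regularity}
The field $\usc$ is nonnegative, and it is Gevrey at all events with $\bx\notin D(t)$ and $t<T$. Near $D_0$, the function $\usc(\by(t)+A(t)\bxi,t)$ is smooth in $t$ with values in $H^2$.
\end{lemma}

\begin{proof}
The retarded solution operator $\Box^{-1}$ preserves positivity and satisfies
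\[
\|\Box^{-1}g(\cdot,t)\|_\infty\le\int_0^t(t-t')\|g(\cdot,t')\|_\infty\,dt'.
\]
Hence $\usc=\sum_{n\ge1}(\Box^{-1}V)^n\uin\ge0$.

Cut off the velocity field $\by'+A'A^{-1}(\bx-\by)$ outside an arbitrarily small neighborhood of $D(t)$. This gives a Gevrey vector field $\bb$ with $|\bb|<1$. Its flow $\Phi(\bxi,t)$ is Gevrey \cite{Komatsu} and equals $\by+A\bxi$ near $D_0$. The function $v(\bxi,t)=\usc(\Phi(\bxi,t),t)$ solves $\mathcal Lv=f$, where $\mathcal L$ is the operator $\Box-V$ in the new coordinates and $f=(V\uin)\circ\Phi$. The spatial principal part of $\mathcal L$ has the positive definite matrix $(D\Phi)^{-1}(I-\bb\otimes\bb)(D\Phi)^{-\mathsf T}$. The only nonsmooth factor in $\mathcal L$ and $f$ is $\mathbf 1_{D_0}(\bxi)$, which does not depend on $t$. The estimates below use only its supremum, so by approximation we may assume that $v$ is smooth.

Put $N(v)=\sum_{i=0}^2\|\partial_t^iv(\cdot,t)\|_{H^{2-i}}$. The energy estimate for $\partial_tv$, the elliptic estimate for $v$, and Gronwall's inequality give
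\[
N(v)\le C\int_0^t\|\partial_t\mathcal Lv\|_{L^2}\,dt'
\]
for smooth functions vanishing near $t=0$. We apply this to $\partial_t^kv$. By the Leibniz rule, there are $C_3$ and $s$ such that $N_k=N(\partial_t^kv)$ satisfies
\[
N_k\le C\int_0^t\Bigl[C_3^{k+1}((k+1)!)^s+\sum_{j=1}^{k+1}\binom{k+1}jC_3^j(j!)^sN_{k+1-j}\Bigr]dt'.
\]
Let $n_k=\max_{i\le k}N_i\,(2C_3)^{-i}((i+1)!)^{-s}$. Since $\binom{k+1}j^{1-s}(k+2-j)^s\le k+1$ for $1\le j\le k+1$, we obtain
\[
n_k\le C+C(k+1)\int_0^tn_k\,dt'.
\]
Thus $n_k\le Ce^{C(k+1)T}$, and $N_k\le C^{k+1}(k!)^s$. This proves the last assertion. Where $\bb=0$, the time derivatives in the two coordinate systems agree, so \eqref{eq:iterates} gives the Gevrey regularity.
\end{proof}

\begin{theorem}\label{thm:polyhedron}
Almost surely, if two moving polyhedral inclusions give the same signal on $[0,T]$, then
\[
D(t)=\wt D(t)\qquad\text{for }2R_2<t<T-T_1-3R/c_0 .
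\]
\end{theorem}

\begin{proof}
The difference $w=\usc-\wt u^{\mathrm{sc}}$ satisfies $\Box w=Vu-\wt V\wt u$. By Lemma~\ref{lem:regularity}, Lemma~\ref{lem:shell}(2) applies to it. Let $H(t)$ be the convex hull of $D(t)\cup\wt D(t)$.

\smallskip\noindent\textbf{Step 1. Continuation to the convex hull.}
Let $t_0<T-T_1-3R/c_0$ and $\ba\in\Omega\setminus H(t_0)$. Choose a unit vector $\bn$ with $\bn\cdot\ba>\max_{\bx\in H(t_0)}\bn\cdot\bx$. All vertices have speed at most $c_0$, so the paths
\[
\bze_r(t)=\ba+\min\{3R(1-r)+c_0|t-t_0|,\,3R\}\,\bn,\qquad |t-t_0|\le3R/c_0,
\]
stay outside $H(t)$. The path $\bze_0$ and all endpoints are located at $\ba+3R\bn$, near which $w$ vanishes. By Lemma~\ref{lem:sweep}, $w$ vanishes near $(\ba,t_0)$.

\smallskip\noindent\textbf{Step 2. An identity at a moving corner.}
We adapt the corner scattering method of \cite{BPS,EH}. Suppose that $D(t_0)\ne\wt D(t_0)$ for some $t_0$ in the stated range. Then some vertex of $H(t_0)$ belongs to only one of the polyhedra, say $D(t_0)$, and is a vertex of it. Put $v(\bxi,t)=w(\by(t)+A(t)\bxi,t)$, and translate $\bxi$ so that this vertex is the origin. Let $\Sigma$ be the tangent cone of $D_0$ there. At time $t_0$ all other vertices of both polyhedra lie in an open half-space with the origin on its boundary. By continuity and Step~1, near $(0,t_0)$ the function $v$ is supported in a fixed closed convex cone $\mathcal C\supset\Sigma$ containing no line. There it satisfies
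\begin{equation}\label{eq:corner}
-\sum_{i,j}g^{ij}\partial_i\partial_jv=\lambda u\,\mathbf 1_\Sigma+F .
\end{equation}
Here $(g^{ij})$ is smooth and positive definite, and $F$ is a linear combination of $\partial_t^2v$, $\nabla\partial_tv$, and $\nabla v$ with smooth coefficients. After a linear change of $\bxi$, we have $g^{ij}(0,t_0)=\delta_{ij}$.

By Lemma~\ref{lem:regularity}, all time derivatives of $v$ are locally in $H^2\subset W^{1,6}\cap C^0$. Elliptic regularity for \eqref{eq:corner}, and then for its time derivative, gives $v,\partial_tv\in W^{2,6}\subset C^1$ locally at $t=t_0$. Thus $F(\cdot,t_0)$ is continuous. It vanishes outside $\mathcal C$, so $F(0,t_0)=0$. The function $\lambda u$ is also continuous. It is positive at the vertex, since $t_0>2R_2$ gives $u\ge\uin>0$.

Let $\bze\in\mathbb C^3$ satisfy $\bze\cdot\bze=0$ and $\operatorname{Re}\bze\cdot\bxi>0$ on $\mathcal C\setminus\{0\}$. Multiply \eqref{eq:corner} at $t=t_0$ by $e^{-L\bze\cdot\bxi}$ and by a cutoff equal to one near the origin, integrate, and let $L\to\infty$. The exponential is harmonic, so the term containing $\Delta v$ is exponentially small. By H\"older's inequality, the terms $(g^{ij}-\delta_{ij})\partial_i\partial_jv$ contribute at most
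\[
C\bigl\||\bxi|e^{-cL|\bxi|}\bigr\|_{L^{6/5}}=O(L^{-7/2}).
\]
The term $F$ contributes $o(L^{-3})$. Comparing the coefficients of $L^{-3}$ gives
\begin{equation}\label{eq:laplace}
\int_\Sigma e^{-\bze\cdot\bxi}\,d\bxi=0 .
\end{equation}

\smallskip\noindent\textbf{Step 3. Contradiction.}
Let $\be_1,\dots,\be_n$ be the edge directions of $\Sigma$ in cyclic order. Decompose $\Sigma$ into the cones spanned by $\be_i,\be_{i+1},\be_n$ for $1\le i\le n-2$. The integral in \eqref{eq:laplace} equals
\[
\sum_{i=1}^{n-2}\frac{|\det(\be_i,\be_{i+1},\be_n)|}{(\bze\cdot\be_i)(\bze\cdot\be_{i+1})(\bze\cdot\be_n)} .
\]
Multiplying by $\prod_j(\bze\cdot\be_j)$ gives a polynomial. It vanishes on a nonempty open subset of the connected complex manifold $\{\bze\ne0:\bze\cdot\bze=0\}$, and hence on all of it. Now take $\bze=\ba+i\bb$, where $\ba,\bb$ form an orthonormal basis of $\be_1^\perp$. Then $\bze\cdot\be_1=0$ and $\bze\cdot\be_j\ne0$ for $j\ne1$. Only the term $i=1$ of the polynomial survives, and it is not zero. This contradiction proves the theorem.
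\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that a small random component in the acceleration of a receiver can replace an array. One sensor determines any number of moving point-like scatterers, with H\"older stable trajectories. One receiver determines a Gevrey wave field throughout its causal diamond, which yields uniqueness for stationary obstacles and for moving polyhedral inclusions.

The results require that the sensor trajectory be known and that the targets move more smoothly than the sensor. In particular, we assume more smoothness than the four-receiver reconstruction in \cite{LHL}. The constants depend on the realization and on $\sigma$, and the exponents have not been optimized. We have not proved stability for the scattering parameters or for the shapes of extended scatterers. These estimates, moving sound-soft obstacles, and numerical reconstruction remain to be studied.

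\begin{thebibliography}{99}

\bibitem{AET} H. Al Jebawy, A. El Badia, and F. Triki, Inverse moving point source problem for the wave equation, \emph{Inverse Problems} 38 (2022), 125003.

\bibitem{BPS} E. Bl{\aa}sten, L. P\"aiv\"arinta, and J. Sylvester, Corners always scatter, \emph{Comm. Math. Phys.} 331 (2014), 725--753.

\bibitem{Boman} J. Boman, A local vanishing theorem for distributions, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 315 (1992), 1231--1234.

\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{ColtonKress} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.

\bibitem{EH} J. Elschner and G. Hu, Acoustic scattering from corners, edges and circular cones, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 653--690.

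\bibitem{ER} G. Eskin and J. Ralston, The determination of moving boundaries for hyperbolic equations, \emph{Inverse Problems} 26 (2010), 015001.

\bibitem{FG} M. Fink and J. Garnier, Ambient noise correlation-based imaging with moving sensors, arXiv:1702.03987.

\bibitem{Foldy} L. L. Foldy, The multiple scattering of waves. I, \emph{Phys. Rev.} 67 (1945), 107--119.

\bibitem{FS} P. Friz and A. Shekhar, Doob--Meyer for rough paths, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 73--84.

\bibitem{GGTZ} I. Gkioulekas, S. J. Gortler, L. Theran, and T. Zickler, Trilateration using unlabeled path or loop lengths, arXiv:2012.14527.

\bibitem{HP} M. Hairer and N. S. Pillai, Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths, \emph{Ann. Probab.} 41 (2013), 2544--2598.

\bibitem{HLO} T. Helin, M. Lassas, and L. Oksanen, Inverse problem for the wave equation with a white noise source, \emph{Comm. Math. Phys.} 332 (2014), 933--953.

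\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{HKZ} G. Hu, Y. Kian, and Y. Zhao, Uniqueness to some inverse source problems for the wave equation in unbounded domains, arXiv:1907.02619.

\bibitem{Isakov} V. Isakov, On uniqueness of obstacles and boundary conditions from restricted dynamical and scattering data, \emph{Inverse Probl. Imaging} 2 (2008), 151--165.

\bibitem{JL} X. Ji and X. Liu, Identification of point like objects with multi-frequency sparse data, arXiv:2001.04158.

\bibitem{John} F. John, On linear partial differential equations with analytic coefficients. Unique continuation of data, \emph{Comm. Pure Appl. Math.} 2 (1949), 209--253.

\bibitem{Komatsu} H. Komatsu, The implicit function theorem for ultradifferentiable mappings, \emph{Proc. Japan Acad. Ser. A} 55 (1979), 69--72; Ultradifferentiability of solutions of ordinary differential equations, \emph{ibid.} 56 (1980), 137--142.

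\bibitem{LL} C. Laurent and M. L\'eautaud, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, \emph{J. Eur. Math. Soc.} 21 (2019), 957--1069.

\bibitem{Lebeau} G. Lebeau, Un probl\`eme d'unicit\'e forte pour l'\'equation des ondes, \emph{Comm. Partial Differential Equations} 24 (1999), 777--783.

\bibitem{LHL} M. Li, G. Hu, and H. Liu, Detection of a moving point-like scatterer using moving receivers and a moving emitter, arXiv:2608.28210.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~III, Springer, 1973.

\bibitem{MP} A. Mantile and A. Posilicano, Inverse wave scattering in the time domain for point scatterers, arXiv:2105.02360.

\bibitem{NIO} E. Nakaguchi, H. Inui, and K. Ohnaka, An algebraic reconstruction of a moving point source for a scalar wave equation, \emph{Inverse Problems} 28 (2012), 065018.

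\bibitem{Ohe} T. Ohe, Real-time reconstruction of moving point/dipole wave sources from boundary measurements, \emph{Inverse Probl. Sci. Eng.} 28 (2020), 1057--1102.

\bibitem{QXZ} D. Qiu, X. Xu, and Y. Zhao, An inverse moving point source problem in inhomogeneous acoustic media: uniqueness, stability and reconstruction, arXiv:2610.36830.

\bibitem{Khapalov} A. Y. Khapalov, Interior point control and observation for the wave equation, \emph{Abstr. Appl. Anal.} 1 (1996), 219--236.

\bibitem{Robbiano} L. Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques, \emph{Comm. Partial Differential Equations} 16 (1991), 789--800.

\bibitem{Rodino} L. Rodino, \emph{Linear Partial Differential Operators in Gevrey Spaces}, World Scientific, 1993.

\bibitem{Stefanov} P. Stefanov, Inverse scattering problem for moving obstacles, \emph{Math. Z.} 207 (1991), 461--480.

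\bibitem{Sun} Y. Sun, B. Chen, P. Gao, Q. Li, and Y. Sun, Inverse obstacle scattering with a single moving emitter, arXiv:2510.09385.

\bibitem{Tataru} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.

\bibitem{Vessella} S. Vessella, Quantitative estimates of strong unique continuation for wave equations, \emph{Math. Ann.} 367 (2017), 135--164.

\end{thebibliography}

\end{document}
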